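\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\saM}{M_{sa}}
\newcommand{\sst}{s(M,M_\ast)}
\newcommand{\sstar}{s^\ast(M,M_\ast)}
\newcommand{\mac}{\tau(M,M_\ast)}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The order topology via tail sums]{The order topology for a von Neumann algebra via tail sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chetcuti, Hamhalter and Weber proved that, in the self-adjoint part of a $\sigma$-finite von Neumann algebra, the order topology and the $\sigma$-strong topology have the same convergent sequences, and hence agree on bounded sets. We prove this in a few lines, without Egoroff's theorem or any projections: the required majorants are obtained by applying $t/(1+t)$ to the tails of a series. We also give short proofs of their characterizations of finite algebras and of algebras with a sequential Mackey topology.
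\end{abstract}
\maketitle

\section{Introduction}

Every poset carries a topology determined by its order convergent nets \cite{Birkhoff}. For the projections on a Hilbert space this topology was examined in \cite{Palko,BCW}, and for general von Neumann algebras by Chetcuti, Hamhalter and Weber \cite{CHW}. Their work was continued in \cite{CH,ACW}.

The main theorem of \cite{CHW} (Theorem 4.3 there) says that a sequence of self-adjoint elements of a $\sigma$-finite von Neumann algebra converges in the order topology exactly when it converges $\sigma$-strongly. The difficulty is to dominate a subsequence of a $\sigma$-strongly null sequence by a sequence decreasing to $0$. In \cite{CHW} this is done by applying the noncommutative Egoroff theorem infinitely often, diagonalizing the resulting array of subsequences, and estimating the corners of each term. The purpose of this note is to replace all of that by the formula
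\[
y_k=\bigvee_{m\ge k}f(a_k+\dots+a_m),\qquad f(t)=\frac{t}{1+t}.
\]
It serves as a substitute for $\sup_{j\ge k}a_j$ in the Borel--Cantelli argument. To see that it works one needs only that inversion reverses the operator order, that bounded increasing sequences have suprema, and that there is a faithful normal state.

The function $f$ is a classical tool for making an increasing family of operators bounded. It appears in the construction of approximate units \cite[\S1.4]{Pedersen} and in Haagerup's work on normal weights \cite{Haagerup}. The closest earlier argument known to us is in the appendix of Blecher's paper \cite{Blecher}, which relates order convergence to local almost uniform convergence. There a positive sequence $(a_k)$ is controlled by a family of contractions $B_t$, obtained as decreasing strong limits and satisfying $B_t\le(\one+tk^2a_k)^{-1}$. We therefore claim no novelty for the use of resolvents. The simplification comes from applying $f$ to the plain tails of the series. No weights or auxiliary parameter are needed, and the operators $2y_k$ are already the decreasing majorants.

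We then turn to the other two principal results of \cite{CHW}. The first describes when the Mackey topology is sequential. We deduce it from the main theorem and the Banach--Dieudonn\'e theorem, without mixed topologies. The second characterizes finite algebras. Here we keep the ideas of \cite{CHW} and only shorten the argument. No result of \cite{CHW} is assumed anywhere.

Notation and standard facts are fixed in Section~2. The main theorem is proved in Section~3. Sections~4 and~5, which are not needed for it, treat the two characterizations.

\section{Preliminary results}

\subsection{Order topologies}
A net $(x_\gamma)$ in a poset $P$ \emph{order converges} to $x$ if $u_\gamma\le x_\gamma\le v_\gamma$ for some nets $u_\gamma\uparrow x$ and $v_\gamma\downarrow x$ in $P$. The closed sets of the \emph{order topology} $\tau_o(P)$ are the \emph{order closed} sets, that is, those containing the order limits of their nets. Using sequences instead of nets defines $\tau_{os}(P)$. Evidently $\tau_o(P)\subseteq\tau_{os}(P)$.

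We shall use the following \emph{subsequence principle}: if each subsequence of $(x_n)$ has a further subsequence order converging to $x$, then $x_n\to x$ in $\tau_{os}(P)$. Otherwise some subsequence would lie in a $\tau_{os}(P)$-closed set not containing $x$, which is absurd. In particular, order convergent sequences converge in $\tau_{os}(P)$. It follows that $\tau_{os}(P)$ is \emph{sequential}, meaning that its sequentially closed sets are closed.

\subsection{Von Neumann algebras}
Throughout, $M$ is a von Neumann algebra with predual $M_\ast$, unit ball $M^1$, self-adjoint part $\saM$ and projection lattice $P(M)$. We put $\saM^1=\saM\cap M^1$. The $\sigma$-strong topology $\sst$ is given by the seminorms $\varphi(x^\ast x)^{1/2}$, and the $\sigma$-strong$^\ast$ topology $\sstar$ by the seminorms $\varphi(x^\ast x+xx^\ast)^{1/2}$, where $\varphi\in M_\ast^+$. They agree on $\saM$, and both are coarser than the Mackey topology $\mac$. We need these standard facts \cite{Takesaki}.
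\begin{enumerate}[(A)]
\item A bounded monotone net in $\saM$ converges $\sigma$-strongly to its supremum or infimum. A $\sigma$-strongly convergent sequence is norm bounded. On bounded sets $\sst$ is the strong operator topology $\tau_s$ of any faithful normal representation.
\item A $\sigma$-finite algebra has a faithful normal state $\psi$. On bounded sets, each of $\sst$ and $\sstar$ is induced by its one seminorm with $\varphi=\psi$, and so is metrizable.
\item (Akemann \cite{Akemann}) $\mac$ and $\sstar$ agree on bounded sets.
\end{enumerate}
As in \cite{CHW}, fact (C) serves only for statements about the Mackey topology.

An order convergent net in $\saM$ is eventually bounded and converges $\sigma$-strongly to its order limit. Indeed, with $u_\gamma,v_\gamma$ as above, let $b_\gamma$ be either $x_\gamma-u_\gamma$ or $x-u_\gamma$. Then $0\le b_\gamma\le v_\gamma-u_\gamma$, so for $\gamma\ge\gamma_0$ and $\varphi\in M_\ast^+$,
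\[
\varphi(b_\gamma^2)\le\|v_{\gamma_0}-u_{\gamma_0}\|\,\varphi(v_\gamma-u_\gamma)\longrightarrow0 .
\]
Subtracting the two choices of $b_\gamma$ gives the claim. Consequently
\begin{equation}\label{incl}
\sst|\saM\subseteq\tau_o(\saM)\subseteq\tau_{os}(\saM).
\end{equation}

\section{The order topology and the $\sigma$-strong topology on $\saM$}

\begin{lem}\label{key}
Let $\psi$ be a faithful normal state on $M$, and let $0\le a_k\le\one$ satisfy $\sum_k\psi(a_k)<\infty$. Then there is a sequence $y_k\downarrow0$ in $\saM$ with $a_k\le2y_k$ for all $k$.
\end{lem}

\begin{proof}
For $a\ge0$ put $f(a)=a(\one+a)^{-1}=\one-(\one+a)^{-1}$. Since inversion reverses order, $f$ preserves order. By functional calculus, $0\le f(a)\le\one$ and $f(a)\le a$, while $a\le2f(a)$ if $a\le\one$. We may thus define
\[
y_k=\bigvee_{m\ge k}f(a_k+\dots+a_m),
\]
the supremum of a bounded increasing sequence. As $f$ preserves order, $y_{k+1}\le y_k$. Also $a_k\le2f(a_k)\le2y_k$. Normality of $\psi$ and $f(a)\le a$ give
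\[
\psi(y_k)\le\sum_{j\ge k}\psi(a_j)\longrightarrow0 .
\]
Since $\psi$ is faithful, $\bigwedge_ky_k=0$.
\end{proof}

The next statement contains \cite[Theorem 4.3]{CHW} in full.

\begin{thm}\label{main}
Let $x,x_1,x_2,\ldots\in\saM$.
\begin{enumerate}[{\rm(i)}]
\item For any $M$, the convergences $x_n\to x$ in $\mac$ and in $\sst$ are equivalent, and they follow from $x_n\to x$ in $\tau_o(\saM)$.
\item If $M$ is $\sigma$-finite, the convergences $x_n\to x$ in $\sst$, in $\tau_o(\saM)$ and in $\tau_{os}(\saM)$ are equivalent. When they hold, a subsequence order converges to $x$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A sequence converging in either $\mac$ or $\sst$ is bounded by (A). Now apply (C) and \eqref{incl}.

(ii) Let $x_n\to x$ $\sigma$-strongly. By \eqref{incl} and the subsequence principle, it is enough to find a subsequence order converging to $x$. Take $c>\sup_n\|x_n-x\|$ and a faithful normal state $\psi$. Since
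\[
\psi(|x_n-x|)\le\psi\bigl((x_n-x)^2\bigr)^{1/2}\longrightarrow0,
\]
there is a subsequence for which $a_k=|x_{n_k}-x|/c$ satisfies $\sum_k\psi(a_k)<\infty$. Lemma~\ref{key} gives $y_k\downarrow0$ with
\[
x-2c\,y_k\le x_{n_k}\le x+2c\,y_k .\qedhere
\]
\end{proof}

We recover \cite[Corollary 4.5]{CHW} at once.

\begin{cor}\label{bounded}
Let $M$ be $\sigma$-finite. The topologies $\tau_s$, $\sst$, $\mac$, $\tau_o(\saM)$ and $\tau_{os}(\saM)$ agree on each bounded set $K\subseteq\saM$. Moreover, $\tau_o(\saM)=\tau_{os}(\saM)$.
\end{cor}

\begin{proof}
As $\sst|K$ is metrizable, Theorem~\ref{main} gives $\tau_{os}(\saM)|K\subseteq\sst|K$. Together with \eqref{incl}, (A) and (C), this proves the first assertion. An order convergent net is eventually bounded and $\sigma$-strongly convergent, so it converges in $\tau_{os}(\saM)$. Hence $\tau_{os}(\saM)$-closed sets are order closed.
\end{proof}

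\begin{rem}
Using $t/(\delta+t)$ in place of $f$ improves the constant $2$ in Lemma~\ref{key} to $1+\delta$, for any $\delta>0$, still with $y_k\le\one$. By Theorem~\ref{finite} below, the constant $1$ with $y_k\le\one$ is impossible unless $M$ is finite.
\end{rem}

\section{The order topology and the Mackey topology on $\saM$}

We first recall \cite[Theorem 4.7]{CHW} and its proof. Subalgebras need not contain $\one$.

\begin{prop}\label{compact}
These conditions on $M$ are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $M^1$ is $\sstar$-compact;
\item all von Neumann subalgebras of $M$ are atomic;
\item $M$ is $\ast$-isomorphic to a direct sum of full matrix algebras.
\end{enumerate}
\end{prop}

\begin{proof}
A von Neumann algebra that is not atomic contains a copy of $L^\infty[0,1]$, in which the Rademacher functions have no $\sigma$-strong cluster point. So (i) implies (ii). An atomic algebra is a direct sum of factors $B(H)$, and $B(H)$ contains $L^\infty[0,1]$ if $\dim H=\infty$. So (ii) implies (iii). Under (iii), $(M^1,\sstar)$ is a product of compact balls, which gives (i).
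\end{proof}

The set $F$ in the next proof is taken from \cite[Theorem 3.4]{CHW}.

\begin{lem}\label{linear}
Let $M$ be $\sigma$-finite. Suppose that $\tau$ is a sequential linear topology on $\saM$ with the same convergent sequences and limits as $\sst$. Then $M^1$ is $\sstar$-compact.
\end{lem}

\begin{proof}
Suppose not. Since $M^1$ is closed and contained in $\saM^1+i\saM^1$, the metrizable space $(\saM^1,\sst)$ is not compact. Choose in it a sequence $(a_n)$ with no convergent subsequence. As $\dim M=\infty$, there are nonzero orthogonal projections $p_1,p_2,\dots$, and $p_n\to0$ $\sigma$-strongly. Put
\[
F=\{m^{-1}a_n+mp_n:\ n\ge1,\ m\ge2\}.
\]
We have $\|m^{-1}a_n+mp_n\|\ge m-1$. Hence $0\notin F$, and a convergent sequence in $F$ has a subsequence along which $m$ is constant. Along it $n$ is bounded, by the choice of $(a_n)$. So the limit lies in $F$, and $F$ is $\tau$-closed.

Let $V$ be a $\tau$-neighbourhood of $0$. Norm null sequences are $\tau$-null, so $V$ contains a norm ball about $0$. Fix $m\ge2$ with $m^{-1}a_n\in V$ for all $n$. Then $mp_n\in V$ for large $n$, and so $F$ meets $V+V$. Since $\tau$ is linear, $0$ lies in the closure of $F$, a contradiction.
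\end{proof}

The Banach--Dieudonn\'e theorem \cite[IV.6.3]{Schaefer} takes the place of its variant \cite[Theorem 3.5]{CHW}. It says that if $E$ is a Banach space and $C\subseteq E^\ast$ meets every closed ball about $0$ in a weak$^\ast$-closed set, then $C$ is closed for uniform convergence on norm compact subsets of $E$. Such a set is then closed in the finer Mackey topology $\tau(E^\ast,E)$.

\begin{thm}[{\cite[Theorem 4.8]{CHW}}]\label{mackey}
These conditions on $M$ are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\mac|\saM=\tau_{os}(\saM)$;
\item $\mac|\saM$ is sequential;
\item $\mac$ is sequential;
\item $M$ is $\sigma$-finite and $\tau_o(\saM)$ is linear;
\item $M$ is $\sigma$-finite and the conditions of Proposition~\ref{compact} hold.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (i) and (ii) makes $\mac|\saM$ sequential, and this forces $M$ to be $\sigma$-finite. Indeed, let $(p_\gamma)$ be an uncountable orthogonal family of nonzero projections. The set of $x\in\saM$ with $xp_\gamma=0$ for all but countably many $\gamma$ is sequentially closed. It contains the finite sums of the $p_\gamma$, but not $\sum_\gamma p_\gamma$, which is their Mackey limit by (A) and (C).

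(ii)$\Rightarrow$(i). Both topologies are sequential, and they have the same convergent sequences by Theorem~\ref{main}.

(i)$\Rightarrow$(iv). By Corollary~\ref{bounded}, $\tau_o(\saM)=\tau_{os}(\saM)$.

(iv)$\Rightarrow$(v). Apply Lemma~\ref{linear} to $\tau_o(\saM)=\tau_{os}(\saM)$.

(v)$\Rightarrow$(iii). By (B) and (C), each ball $rM^1$ is compact and metrizable for $\mac$. If $C$ is sequentially $\mac$-closed, then $C\cap rM^1$ is $\mac$-compact and hence weak$^\ast$-closed. By the Banach--Dieudonn\'e theorem, $C$ is $\mac$-closed.

(iii)$\Rightarrow$(ii). The set $\saM$ is $\mac$-closed, and closed subspaces of sequential spaces are sequential.
\end{proof}

\section{The order topologies on $\saM^1$ and $P(M)$}

The sets $P(M)$ and $\saM^1$ are $\sigma$-strongly closed. By (A), order convergence in $P(M)$ therefore implies order convergence in $\saM^1$, which implies $\sigma$-strong convergence. It follows that $\tau_o(\saM^1)|P(M)=\tau_o(P(M))$ holds exactly when every order closed subset of $P(M)$ is order closed in $\saM^1$.

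For a nonempty family of projections $p_j$ and $y\in\saM^1$,
\begin{equation}\label{join}
p_j\le y\ \text{ for all }j\quad\Longrightarrow\quad\textstyle\bigvee_jp_j\le y ,
\end{equation}
where the join is taken in $P(M)$. This is because the positive contraction $\one-y$ vanishes on the range of each $p_j$.

A finite $\sigma$-finite algebra has a faithful normal tracial state $\tr$, and $\tr(p\vee q)+\tr(p\wedge q)=\tr(p)+\tr(q)$ for $p,q\in P(M)$ \cite[Chapter V]{Takesaki}. So $\tr$ is countably subadditive on $P(M)$, and for projections $e_k$,
\begin{equation}\label{BC}
\textstyle\sum_k\tr(e_k)<\infty\quad\Longrightarrow\quad\bigvee_{j\ge k}e_j\downarrow0 .
\end{equation}

\begin{thm}[{\cite[Theorem 5.3]{CHW}}]\label{finite}
For $\sigma$-finite $M$ these conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $M$ is finite;
\item $\sigma$-strongly null sequences in $\saM^1$ are $\tau_{os}(\saM^1)$-null;
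\item each $\sigma$-strongly null sequence $(p_n)$ in $P(M)$ has a subsequence with $\limsup_kp_{n_k}=0$;
\item $\tau_o(\saM^1)|P(M)=\tau_o(P(M))$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Choose a subsequence with summable traces and use \eqref{BC}.

(iii)$\Rightarrow$(ii). Let $(x_k)$ be $\sigma$-strongly null in $\saM^1$. It suffices to find a subsequence order converging to $0$ in $\saM^1$. With $\psi$ as in (B), we may assume $\psi(x_k^2)\le8^{-k}$. Put $\varepsilon_k=2^{-k}$ and let $e_k$ be the spectral projection of $|x_k|$ for $(\varepsilon_k,1]$. Then $\psi(e_k)\le2^{-k}$, so $e_k\to0$ $\sigma$-strongly. By (iii), after passing to a subsequence of $(x_k,\varepsilon_k,e_k)$, we have $q_k=\bigvee_{j\ge k}e_j\downarrow0$. Now
\[
\pm x_k\le\one-(1-\varepsilon_k)(\one-q_k),
\]
and the right side decreases to $0$ in $\saM^1$.

(i)$\Rightarrow$(iv). Let $C$ be order closed in $P(M)$, and let a net $(p_\gamma)$ in $C$ order converge in $\saM^1$ to $p$, with majorants $v_\gamma\downarrow p$. Then $p$ is a projection and $p\vee p_\gamma\le v_\gamma$ by \eqref{join}. Hence
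\[
\tr(p\vee p_\gamma-p\wedge p_\gamma)\le2\tr(v_\gamma)-\tr(p)-\tr(p_\gamma)\longrightarrow0 .
\]
Choose $r_k\in C$ with $\sum_k\tr(p\vee r_k-p\wedge r_k)<\infty$. We have
\[
p-\bigvee_{j\ge k}(p-p\wedge r_j)\ \le\ r_k\ \le\ p+\bigvee_{j\ge k}(p\vee r_j-p).
\]
Both bounds are projections, and they tend monotonically to $p$ by \eqref{BC}. Thus $p\in C$.

Finally, suppose $M$ is not finite. We show that (ii) and (iv) fail, using the examples of \cite[Example 26]{BCW} and \cite[Section 5]{CHW}. The algebra $M$ has a von Neumann subalgebra $B(H)$, where $H$ has an orthonormal basis $\xi_0,\xi_1,\dots$. Given numbers $t_n>0$, $n\ge1$, let $e$, $f_n$ and $p_n$ be the projections onto the closed spans of
\[
\{\xi_0\},\qquad\{\xi_n,\xi_{n+1},\dots\},\qquad\{\xi_0+t_n\xi_n,\ \xi_{n+1},\ \xi_{n+2},\dots\},
\]
respectively. Put $C=\{p_n:n\ge1\}$.

Take $t_n=n$. Then $p_n\to0$ $\sigma$-strongly, and $p_n\vee p_m\ge e$ for $n\ne m$. If a sequence in $C$ order converged in $\saM^1$ to a point outside $C$, the limit would be $0$ and each tail would contain two different $p_n$. By \eqref{join} all its majorants would dominate $e$, which is impossible. So $C$ is $\tau_{os}(\saM^1)$-closed. Since $0\notin C$, (ii) fails.

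Take $t_n=1/n$. For scalars $\alpha,\beta$ and $t>0$, the Cauchy--Schwarz inequality gives
\[
|\alpha|^2\le\bigl(|\alpha+t\beta|+t|\beta|\bigr)^2\le(1+2t^2)\Bigl(\frac{|\alpha+t\beta|^2}{1+t^2}+|\beta|^2\Bigr).
\]
Applying this to the coordinates of a vector along $\xi_0$ and $\xi_n$, we obtain
\[
(1+2t_n^2)^{-1}e-f_n\le p_n\le e+f_n .
\]
So $(p_n)$ order converges in $\saM^1$ to $e\notin C$. If a net in $C$ order converged in $P(M)$ to a point outside $C$, the limit would be $e$ and each tail would contain infinitely many $p_n$. But infinitely many $p_n$ have meet $0$: a vector in all their ranges is orthogonal to $\xi_1,\xi_2,\dots$, and $\xi_0$ is in none of these ranges. All the minorants would thus be $0$, and could not increase to $e$. Hence $C$ is order closed in $P(M)$ but not in $\saM^1$, and (iv) fails.
\end{proof}

\end{document}
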